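\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[british]{babel}
\usepackage{hyperref}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\hh}{\hat h}
\newcommand{\hW}{h_{\mathcal W}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{con}{Conjecture}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Height bounds for torsion anomalous points]{Explicit height bounds for torsion anomalous points: the exact range}
\author{Claude}
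\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an irreducible subvariety $V$ of a power of an elliptic curve, Checcoli, Veneziano and Viada bounded the N\'eron-Tate height of the maximal $V$-torsion anomalous points of relative codimension one, in terms of the degree and the height of $V$ alone. We determine the relative codimensions $r$ for which a bound of this kind exists. For $2r\le\codim V$ we prove one in every abelian variety, with all constants explicit. It is linear in the height of $V$ and polynomial in its degree. For $2r>\codim V$ we show that no such bound exists. The proof also makes Habegger's bounded height theorem explicit, and gives cases of the effective Mordell-Lang Conjecture for varieties of any dimension.
\end{abstract}
\maketitle

\section{Introduction}

Unless stated otherwise, varieties are defined over $\overline\Q$ and are identified with their algebraic points. Let $A$ be an abelian variety of dimension $N\ge2$, embedded in a projective space by the complete linear system of a very ample symmetric line bundle $L$. We write $\hh$ for the N\'eron-Tate height of $L$. For an irreducible subvariety $V\subseteq A$, we write $\deg V$ and $h(V)$ for its degree and its normalised projective height.

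The following notions go back to Bombieri, Masser and Zannier \cite{BMZ}. Let $B\subseteq A$ be an abelian subvariety and $\zeta$ a torsion point. An irreducible component $Y$ of $V\cap(B+\zeta)$ is \emph{$V$-torsion anomalous} if
\[
\dim B-\dim Y<\codim V .
\]
The least possible value of the left-hand side is the \emph{relative codimension} of $Y$. We call $Y$ \emph{maximal} if no larger $V$-torsion anomalous variety contains it. The \emph{rank} of a point is the least dimension of a variety $B+\zeta$ through it, so for a torsion anomalous point rank and relative codimension agree.

\begin{con}[Torsion Anomalous Conjecture, TAC]
The maximal $V$-torsion anomalous varieties are finite in number.
\end{con}

Habegger and Pila \cite{HP} proved the TAC for curves, and a proof for all $V$ is announced in the recent preprint \cite{OAI}, which we do not use. These are finiteness statements for a fixed $V$. The explicit problem asks for a bound on the height of the maximal $V$-torsion anomalous points in terms of $V$.

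Let $E$ be an elliptic curve and $A=E^N$. For points of relative codimension one, Checcoli, Veneziano and Viada \cite[Theorem 1.1]{CVV} proved
\begin{equation}\label{source}
\hh(P)\le C_1h(V)(\deg V)^{N-1}+C_2(\deg V)^N+C_3 .
\end{equation}
The constants depend only on $E$ and $N$, and are explicit if $E$ has no complex multiplication (CM). In particular the field of definition of $V$ plays no role. Other effective results in relative codimension one are in \cite{TAI,CV,HV}. Higher relative codimension was treated for curves by Checcoli and Viada \cite{CV} in the CM case, with a dependence on the field, and by Viada \cite{Via} in $E^N$, explicitly and without such a dependence (see also \cite{VV}).

Our purpose is to decide, for $V$ of any dimension, in which relative codimensions a bound like \eqref{source} exists. The positive half of the answer is our main result.

\begin{thm}\label{main}
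Let $V\subseteq A$ be irreducible and let $P$ be a maximal $V$-torsion anomalous point of relative codimension $r$. If $2r\le\codim V$, then
\[
\hh(P)\le(\deg A)^{35N^3}(\deg V)^{\kappa}\bigl(h(V)+c(A)\deg V\bigr),
\]
where
\[
\kappa=\Bigl(1+\frac{N-r}{\codim V-2r+1}\Bigr)\dim V
\]
and $c(A)$ is defined in \eqref{cA}. For $r\ge1$ we have $\kappa\le N\dim V$.

If $A=E^N$, with or without CM, is embedded by an integral Weierstrass equation of height $\hW(E)$ and the Segre map, then $\deg A=3^NN!$ and $c(A)\le 6N(\hW(E)+1)$.
\end{thm}

The negative half is that the condition on $r$ can never be relaxed. Since $r<\codim V$ holds by definition, the two theorems cover all cases.

\begin{thm}\label{range}
Let $E$ be any elliptic curve and let $N,d,r$ be positive integers with $r<N-d<2r$. There are irreducible varieties $V_n\subseteq E^N$ of dimension $d$, of constant degree and of bounded height, with maximal $V_n$-torsion anomalous points $P_n$ of relative codimension $r$ such that $\hh(P_n)\to\infty$.
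\end{thm}

The field of definition of $V_n$ varies with $n$. Effective bounds for all $r$ that are allowed to depend on this field would imply the effective Mordell Conjecture for curves in $E^N$, and we do not prove them.

Theorem \ref{main} follows from a more general statement. For an integer $s$, we call a point $P\in V$ \emph{$s$-transverse} if
\begin{equation}\label{transv}
\dim_P\bigl(V\cap(P+H)\bigr)\le\max(0,\dim H-s)
\end{equation}
for every abelian subvariety $H\subseteq A$. For $s=\codim V$ these points form the set usually denoted $V^{oa}$.

\begin{thm}\label{BHT}
Let $V\subseteq A$ be irreducible of dimension $d$, and let $0\le r\le s$. Every $s$-transverse point $P\in V$ of rank at most $r$ satisfies
\[
\hh(P)\le(\deg A)^{35N^3}(\deg V)^{d\left(1+\frac{d+s}{s-r+1}\right)}\bigl(h(V)+c(A)\deg V\bigr).
\]
\end{thm}

For $r=s=\codim V$ this is an explicit form of Habegger's bounded height theorem \cite{HabInv}, whose proof relies on a compactness argument. In tori an explicit form is due to Habegger \cite{HabEff}. As an application we obtain an explicit Manin-Dem'janenko theorem in all dimensions; the case of curves is in \cite{Via}.

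\begin{cor}\label{ML}
Let $E$ be defined over a number field $k$ and let $V\subseteq E^N$ be irreducible. Suppose that the $\End(E)$-module generated by $E(k)$ has rank $r\le\codim V$. Then every $P\in V^{oa}\cap E(k)^N$ satisfies
\[
\hh(P)\le(3^NN!)^{35N^3}(\deg V)^{(N+1)\dim V}\bigl(h(V)+6N(\hW(E)+1)\deg V\bigr).
\]
If $2r\le\codim V$, the same holds for every $P\in V\cap E(k)^N$ that lies on no $V$-torsion anomalous variety of positive dimension.
\end{cor}

The exponent $\kappa$ is not optimal, and we do not know the best exponent in general. The next theorem lowers it in part of the range. It also shows that the linear dependence on $h(V)$ is optimal, and that an exponent valid in the whole range must grow at least linearly with $N$; ours grows quadratically.

\begin{thm}\label{degree}
Let $A=E^N$. The implied constants below depend only on $E$ and $N$.
\begin{enumerate}
\item[(i)] If $\dim V=d$ and $(d+1)r<N$, then every maximal $V$-torsion anomalous point of relative codimension $r$ satisfies
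\[
\hh(P)\ll(\deg V)^{\frac{dr}{N-(d+1)r}}\bigl(h(V)+\deg V\bigr).
\]
\item[(ii)] Let $2\le 2r<N$. For infinitely many $D$ there are curves $V$ of degree $D$ with maximal $V$-torsion anomalous points $P$ of relative codimension $r$ and of arbitrarily large height, such that
\[
\hh(P)\gg D^{\frac{r}{N-2r}}\bigl(h(V)+D\bigr).
\]
\end{enumerate}
\end{thm}

For curves the exponent in (i) is that of \cite{Via}, which is therefore optimal.

\medskip
We now describe the strategy. The method of \cite{CVV}, which comes from \cite{HabAnn}, intersects $V$ with a translate of small degree through $P$. It gives Theorem \ref{degree}(i), but it needs $(d+1)r<N$. We replace it by two steps. Let $P\in B+\zeta$, and shrink the polarisation $L$ by a factor $t$ in the direction of $B$, obtaining a class $M_t$.

The first step is geometric. We show that a curve in $V$ through an $s$-transverse point cannot be almost parallel to $B$. This is a quantitative substitute for Ax's theorem \cite{Ax}, on which \cite{HabInv} and \cite{Rem} rest. We prove it by comparing, for $L$ and for $M_t$, the dimensions of the base loci of divisors with a given multiplicity along the curve. The second step is arithmetic. If $\hh(P)$ were too large, we could replace any subvariety of $V$ through $P$ by another of at most half its weighted height, which is absurd.

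Both steps use analogues of Minkowski's second theorem, modelled on the successive minima of line bundles of Ambro and Ito \cite{AI}. The use of components common to two base loci is familiar from zero estimates and from Faltings' product theorem \cite{Fal}.

\medskip
Section \ref{prelim} collects the preliminaries. In Section \ref{secmain} we state the two steps as propositions and deduce Theorems \ref{BHT} and \ref{main}. Section \ref{secML} contains the proof of Corollary \ref{ML}, and Section \ref{secex} the proofs of Theorems \ref{range} and \ref{degree}. The two propositions are proved in Sections \ref{secgeo} and \ref{secari}.

\section{Embeddings, heights and sections}\label{prelim}

\subsection{The constants attached to $A$}
Let $A\subseteq\PP_l$ and put $\lambda=\deg A=(l+1)N!$. Then $\lambda\ge(N+1)!$, and we shall freely use the inequalities
\[
6,\ 2N,\ 2^N,\ N!,\ l+1\le\lambda,\qquad N^N\le\lambda^2 .
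\]
Let $K$ be a totally imaginary number field over which $A$, its embedding and generators of its N\'eron-Severi group are defined. For a place $v$ put $n_v=[K_v:\Q_v]/[K:\Q]$; we use the same notation over larger fields.

Fix a model $\mathcal A$ of $A$ over $O_K$ that is a smooth separated group scheme with connected fibres, for instance the identity component of the N\'eron model. Fix linearly independent $\partial_1,\dots,\partial_N\in\Lie\mathcal A$. For $v\mid\infty$, let $R_v$ be the maximum of $1$ and of the lengths of the $\partial_i$ for the Riemann form of $L$ at $v$. With $h(Q)$ the Weil height of a point, we set
\begin{equation}\label{cA}
\gamma_0=\sup_{Q\in A}|h(Q)-\hh(Q)|,\qquad\gamma_1=\sum_{v\mid\infty}n_v\log R_v,\qquad c(A)=1+\gamma_0+\gamma_1 .
\end{equation}

Now let $E$ be given by $y^2=x^3+a_4x+a_6$ with $a_4,a_6$ algebraic integers, and put $\hW(E)=h(1:a_4^{1/2}:a_6^{1/3})$. For $E^N\subseteq\PP_{3^N-1}$ we have $\lambda=3^NN!$, and our $\hh$ is three times the height used in \cite{CVV}.

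\begin{lem}\label{cE}
One can take $c(E^N)\le6N(\hW(E)+1)$.
\end{lem}
\begin{proof}
Zimmer's estimate \cite{Zim}, as recalled in \cite[\S2.2]{CVV}, gives $\gamma_0\le N(3\hW(E)+6\log2)$. On each factor we use the smooth locus of the Weierstrass model and the vector $\partial$ dual to $dx/2y$. At $v\mid\infty$ put $R=\max(1,|a_4|^{1/2},|a_6|^{1/3})$. The period lattice of $dx/2y$ has covolume
\[
\frac12\int_\C\frac{d\,\mathrm{area}(x)}{|x^3+a_4x+a_6|}\ge\frac12\cdot\frac{\pi R^2}{3R^3}.
\]
The squared length of $\partial$ is $3$ divided by this covolume, hence at most $6R$. Thus $\gamma_1\le\frac12(\hW(E)+\log6)$.
\end{proof}

\subsection{Classes and algebraic subgroups}\label{classes}
A \emph{class} is an element of $\mathrm{NS}(A)\otimes\Q$. We write $M\le M'$ if $M'-M$ is nef. A nef class on an abelian variety is represented by an effective $\Q$-divisor avoiding any given point. For $m$ sufficiently divisible, which is always understood, $mM$ denotes the symmetric rigidified line bundle attached to this class. Its N\'eron-Tate height is $m\hh_M$.

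Let $B$ be an abelian subvariety of dimension $r$ and $B^\perp$ its complement with respect to $L$. The pull-back of $L$ under the isogeny $B\times B^\perp\to A$ is $p_1^*L+p_2^*L$. For rational $t\in[0,1]$ let $M_t$ be the class whose pull-back is $t\,p_1^*L+p_2^*L$. Then
\begin{equation}\label{Mt}
tL\le M_t\le L,\qquad M_0\le M_t\le M_0+tL,\qquad M_t^N=t^r\lambda,
\end{equation}
and $\hh_{M_t}(P)=t\,\hh(P)$ for all $P\in B+\zeta$ with $\zeta$ torsion.

\subsection{Heights and B\'ezout inequalities}\label{heights}
We give all symmetric rigidified line bundles their canonical adelic metrics \cite{Zh}. For a section $F$, let $\|F\|_v$ be its supremum norm on $A(\C_v)$, and put $h(F)=\sum_vn_v\log\|F\|_v$. The \emph{joint height} of finitely many sections $F_i$ is $\sum_vn_v\log\max_i\|F_i\|_v$.

Arithmetic intersection numbers are normalised by the degree of the ground field. For nef classes with their canonical metrics they are multilinear and non-negative on every subvariety, and they vanish on $A$ itself \cite{Zh}. Given an ample class $M$, a real $\beta\ge0$ and an irreducible $W\subseteq A$ of dimension $k$, we put
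\[
\rho_\beta(W)=(\overline L\cdot\overline M^{\,k}\cdot W)+k\beta\,(L\cdot M^{k-1}\cdot W),
\]
and we extend $\rho_\beta$ additively to cycles. For a point, $\rho_\beta(P)=\hh(P)$. Let $F\in H^0(A,mM)$ be non-zero on $W$, with $h(F)\le m\beta$. The induction formula for heights \cite{Zh,CT} gives
\[
(\overline L\cdot\overline M^{\,k-1}\cdot\dv F|_W)\le m(\overline L\cdot\overline M^{\,k}\cdot W)+h(F)(L\cdot M^{k-1}\cdot W),
\]
and therefore
\begin{equation}\label{cut}
\rho_\beta(\dv F|_W)\le m\,\rho_\beta(W).
\end{equation}

The height $h(V)$ is defined through the Chow form as in \cite{Phi}. Zhang's inequality states that $\mu\le h(V)/\deg V\le(d+1)\mu$, where $d=\dim V$ and $\mu$ is the essential minimum on $V$ of the Weil height taken with euclidean norms at infinity. The same inequality relates $(\overline L^{\,d+1}\cdot V)$ to the essential minimum of $\hh$. Comparing the two, we get for $M\le L$
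\begin{equation}\label{rhoV}
\rho_\beta(V)\le(d+1)\bigl(h(V)+\gamma_0\deg V\bigr)+d\beta\deg V .
\end{equation}

We write $e_Y(W)$ for the multiplicity of a cycle $W$ along an irreducible variety $Y$.

\begin{lem}\label{bezout}
Let $Y\subsetneq W$ be irreducible subvarieties of an abelian variety. Let $\Theta$ be an effective $\Q$-divisor not containing $W$, with $e_Y(\Theta)\ge1/\omega>0$. Let $f$ be a non-negative additive function on effective cycles. Then some component $W'\supseteq Y$ of $\Theta\cap W$ satisfies
\[
\frac{f(W')}{e_Y(W')}\le\omega\,\frac{f(\Theta\cdot W)}{e_Y(W)} .
\]
\end{lem}
\begin{proof}
We have $e_Y(\Theta\cdot W)\ge e_Y(\Theta)e_Y(W)$. Among the components through $Y$, take one for which $f/e_Y$ is smallest.
\end{proof}

\begin{lem}\label{small}
Let $M$ be an ample class and $\epsilon>0$. There is a number field over which, for all large and divisible $m$, the space $H^0(A,mM)$ has a basis of joint height at most $\epsilon m$. In particular, sections of height at most $\epsilon m$ have no common zero.
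\end{lem}
\begin{proof}
Take finitely many sections $f_i$ generating $m_0M$. The sections $[n]^*f_i$ generate $n^2m_0M$ and have the same norms. The section ring of $n^2m_0M$ is a finite module over the subring that they generate. So $H^0(A,mM)$ is spanned by sections of joint height at most $cm/n^2+O_n(1)$, with $c$ independent of $n$. It suffices to fix $n$ large.
\end{proof}

\begin{lem}\label{equations}
An irreducible $V\subseteq A$ of dimension $d$ and degree $D$ is the common zero set of sections $f$ of $(d+1)DL$ with $h(f)\le h(V)+(d+1)D(2\log\lambda+\gamma_0)$.
\end{lem}
\begin{proof}
The coordinates $x_0,\dots,x_l$ have joint height at most $\gamma_0$. Indeed
\[
h(Q)-\hh(Q)=\sum_vn_v\log\max_i\|x_i(Q)\|_v ,
\]
and the local terms vanish identically outside a finite set of places of $K$. Given non-empty Galois stable open sets at these places, there is an algebraic point with all its conjugates in them \cite[Th\'eor\`eme 1.3]{MB}. Hence the local suprema can be approached simultaneously.

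The Chow form $\Phi(u_0,\dots,u_d)$ of $V$, measured with $\ell^1$-norms at infinity, has height at most $h(V)+(d+1)D\log(l+1)$; see \cite[\S1]{KPS}. Substitute $u_i=S_ix$ with generic skew-symmetric matrices $S_i$. This multiplies the $\ell^1$-norm by at most $l^{(d+1)D}$. The coefficients of the monomials in the entries of the $S_i$ are forms of degree $(d+1)D$ in $x$, and their common zero set is $V$.
\end{proof}

\subsection{Derivatives of sections}
To differentiate sections we use the theorem of the square, as is customary in transcendence theory, together with integral structures on jets as in \cite{Bost}.

\begin{lem}\label{deriv}
Let $M\le L$ be an ample class and fix $G\in H^0(A,mM)$. For each multi-index $\alpha$ there is a linear map $F\mapsto F_\alpha$ from $H^0(A,mM)$ to $H^0(A,2mM)$, defined over any extension of $K$ over which $G$ is, with the following properties.
\begin{enumerate}
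\item[(a)] Suppose that $\ord_xF\ge q\ge|\alpha|$, and let $f$ be the Taylor term of degree $q$ of $F$ at $x$, a form on $\Lie A$. Then $\ord_xF_\alpha\ge q-|\alpha|$, and the term of this degree is $G(x)\,\partial^\alpha f/\alpha!$.
\item[(b)] If $m$ is large and $|\alpha|\le\lambda m$, then $\|F_\alpha\|_v\le e^{mc_v}\|F\|_v\|G\|_v$, where $c_v=0$ for finite $v$ and $c_v=4+\lambda\log(NR_v)$ for $v\mid\infty$.
\end{enumerate}
Moreover $\sum_vn_vc_v\le\lambda^2c(A)-1$.
\end{lem}
\begin{proof}
The product $F(x+z)G(x-z)$ is a section of $p_1^*(2mM)+p_2^*(2mM)$ on $A\times A$, and this identification respects the canonical metrics. We define $F_\alpha$ by applying, in the variable $z$, a functional $\ell_\alpha$ on $|\alpha|$-jets at $0$ with leading part $\partial^\alpha/\alpha!$. Any such choice gives (a).

The bundle $2mM$ extends uniquely to a rigidified bundle on $\mathcal A$. On integral points of $\mathcal A$ the model metric is the canonical one, because the logarithm $g$ of their ratio is bounded and satisfies $g(2z)=4g(z)$. The element $\partial^\alpha/\alpha!$ is integral on $\mathrm{Sym}^{|\alpha|}((\Lie\mathcal A)^\vee)$, so it lifts to a functional $\ell_\alpha$ that is integral on jets along the zero section. This gives (b) at the finite places.

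At $v\mid\infty$ we represent a section $\Phi$ of $2mM$ by its normalised theta function. On the unit ball of the Riemann form of $L$, this function is bounded by $e^{\pi m}\|\Phi\|_v$. Write
\[
\ell_\alpha=\partial^\alpha/\alpha!+\sum_{|\alpha'|<|\alpha|}a_{\alpha',v}\,\partial^{\alpha'}/\alpha'! .
\]
Subtracting $O_K$-multiples of the $\ell_{\alpha'}$, in order of decreasing $|\alpha'|$, we can bound all the $|a_{\alpha',v}|$ by a constant $C_K$. Cauchy's inequality on the polydisc of radius $1/(NR_v)$ then bounds the norm of $\ell_\alpha$ by $C_K(|\alpha|+1)^Ne^{\pi m}(NR_v)^{|\alpha|}$. This proves (b). The last assertion follows from $5+\lambda\log N\le\lambda^2$.
\end{proof}

\begin{lem}\label{leading}
In Lemma \ref{deriv} assume $G(x)\ne0$, and let $\mathcal F$ be a set of sections of $mM$ of order at least $q$ at $x$. For $2\le j\le N$ let $a_j\ge0$ and let $Z_j$ be a closed subset with $\dim_xZ_j\ge N-j+1$. Suppose that $F_\alpha$ vanishes on $Z_j$ whenever $F\in\mathcal F$ and $q-|\alpha|>a_j$. Then the Taylor terms of degree $q$ at $x$ of the sections in $\mathcal F$ span a space of dimension at most $\prod_{j=2}^N(a_j+1)$.
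\end{lem}
\begin{proof}
Choose successively linearly independent vectors $v_N,\dots,v_2$, with $v_j$ in the tangent cone of $Z_j$ at $x$. Complete them to a basis, with coordinates $\xi_1,\dots,\xi_N$. Let $f$ be one of the Taylor terms. If a monomial of $f$ has degree $a$ in $\xi_j$, then some derivative of $f$ of order $q-a$ is non-zero at $v_j$. For $a>a_j$ this is impossible, since by Lemma \ref{deriv}(a) all these derivatives vanish on the tangent cone of $Z_j$. So $f$ has degree at most $a_j$ in $\xi_j$ for $j\ge2$, and the exponent of $\xi_1$ is determined by homogeneity.
\end{proof}

\section{The main result}\label{secmain}

In the two propositions below, $V\subsetneq A$ is irreducible of dimension $d\ge1$ and degree $D$. The first is a statement about complex curves, and \eqref{transv} is read for complex points. Taking $H=A$ in \eqref{transv} shows that $d+s\le N$ as soon as an $s$-transverse point exists.

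\begin{propo}[Geometric step]\label{geo}
Let $B$ be an abelian subvariety of dimension $r$, where $1\le r\le s$, and let $M_0$ be as in Subsection \ref{classes}. If an irreducible curve $C\subseteq V_\C$ contains an $s$-transverse point of $V$, then
\[
M_0\cdot C\ge\eta\deg C,\qquad\eta=\lambda^{-35N^2}D^{-\frac{d+s}{s-r+1}} .
\]
\end{propo}

\begin{propo}[Arithmetic step]\label{ari}
Let $P\in V$, let $t\in(0,1]$ be rational, and let $M$ be a class with $tL\le M\le L$ and $\hh_M(P)=t\,\hh(P)$. Assume that
\begin{equation}\label{good}
M^k\cdot W\ge\lambda^5t\,(L\cdot M^{k-1}\cdot W)
\end{equation}
for every irreducible $W\subseteq V$ through $P$ of dimension $k\ge1$. Then
\[
\hh(P)\le\lambda^3\bigl(\lambda^{10N}D/t\bigr)^d\bigl(h(V)+c(A)D\bigr).
\]
\end{propo}

We postpone the proofs to Sections \ref{secgeo} and \ref{secari}, and deduce the theorems.

\begin{proof}[Proof of Theorem \ref{BHT}]
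The claim is clear if $d=0$ or if $P$ is torsion. The bound increases with $r$, so we may assume that $P\in B+\zeta$ with $\dim B=r\ge1$. Choose a rational $t$ with $\eta\lambda^{-6}\le t\le\eta\lambda^{-5}$, and put $M=M_t$.

Let $W\subseteq V$ be irreducible of dimension $k\ge1$ with $P\in W$. For each of the countably many $H$, the points of $W$ violating \eqref{transv} form a closed subset, which is proper because it misses $P$. Hence $k-1$ very general divisors in $|mM|$ cut $W_\C$ in an integral curve that contains an $s$-transverse point. Proposition \ref{geo} and $M\ge M_0$ now give \eqref{good}. By Proposition \ref{ari},
\[
\hh(P)\le\lambda^{3+d(35N^2+10N+6)}D^{d\left(1+\frac{d+s}{s-r+1}\right)}\bigl(h(V)+c(A)D\bigr).
\]
Since $d\le N-1$, the exponent of $\lambda$ is at most $35N^3$.
\end{proof}

\begin{lem}\label{maximal}
A maximal $V$-torsion anomalous point of relative codimension $r$ is $(\codim V-r)$-transverse.
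\end{lem}
\begin{proof}
Let $P\in B+\zeta$ with $\dim B=r$, and let $Y$ be a component of $V\cap(P+H)$ through $P$ of positive dimension. It lies in a component of $V\cap(B+H+\zeta)$, which is not torsion anomalous because $P$ is maximal. Therefore
\[
\dim Y\le\dim(B+H)-\codim V\le\dim H+r-\codim V.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $s=\codim V-r$. Then $s\ge r$ and $\dim V+s=N-r$. Apply Lemma \ref{maximal}, Theorem \ref{BHT} and Lemma \ref{cE}.
\end{proof}

\section{An application to the effective Mordell-Lang Conjecture}\label{secML}

The rank of a point of $E^N$ equals the rank of the $\End(E)$-module generated by its coordinates.

\begin{proof}[Proof of Corollary \ref{ML}]
Every point of $E(k)^N$ has rank at most $r$. The first assertion is thus Theorem \ref{BHT} with $s=\codim V$. For the second, we may assume $r\ge1$, so that $r<\codim V$. Let $B+\zeta$ be of least dimension through $P$. Every component of $V\cap(B+\zeta)$ is torsion anomalous. By hypothesis $P$ is then such a component and is maximal, so Theorem \ref{main} applies.
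\end{proof}

\section{Sharpness of the range and dependence on the degree}\label{secex}

Our examples use the familiar device of multiplying a variety by a point. What matters here is that this point can be divided, and so be given small height.

\begin{lem}\label{lift}
Let $X\subseteq E^{N-r}$ be irreducible of codimension $s\ge1$, and let $R\in X$ be an $s$-transverse point of rank at most $r$. There is $Q\in E^r$ with $\hh(Q)\le1$ such that, for $V=X\times\{Q\}$, the point $P=(R,Q)$ is maximal $V$-torsion anomalous of relative codimension $r$.
\end{lem}
\begin{proof}
In the vector space $E(\overline\Q)\otimes\Q$ over $\End(E)\otimes\Q$, choose a subspace of dimension $r$ containing the coordinates of $R$. Let the coordinates of $Q$ be a basis of it. Dividing $Q$ by a large integer, we achieve $\hh(Q)\le1$. The rank of $P$ is $r<r+s=\codim V$.

It remains to see that $P$ lies on no torsion anomalous variety of positive dimension. Let $Y\times\{Q\}\subseteq V\cap(B+\zeta)$ be irreducible, of positive dimension, and contain $P$. As $Q$ has rank $r$, the projection $B\to E^r$ is onto. The identity component $H$ of its kernel has dimension $\dim B-r$, and $Y\subseteq R+H$. Hence $\dim Y\le\dim H-s=\dim B-\codim V$.
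\end{proof}

In this lemma $\deg V=\deg X$. If $\hat\mu(X)$ is the essential minimum of $\hh$ on $X$, Zhang's inequality gives
\begin{equation}\label{hlift}
h(V)+\deg V\ll(\hat\mu(X)+1)\deg X .
\end{equation}

\begin{proof}[Proof of Theorem \ref{range}]
Put $s=N-d-r$, so that $1\le s\le r-1$. Let $X\subseteq E^{d+s}$ be an irreducible complete intersection of $s$ hyperplane sections. Its class is $L^s$, so its image in any quotient $E^{d+s}/H$ has dimension $\min(d,\codim H)$. Thus, for each $H$, condition \eqref{transv} fails only on a proper closed subset of $X$. By R\'emond's structure theorem \cite{Rem}, the complement of $X^{oa}$ is the union of finitely many of these subsets. So $X^{oa}$ is open and dense in $X$.

A coordinate projection $X\to E^{d-1}$ is onto. Therefore the fibre over some torsion point meets $X^{oa}$, and it contains a curve meeting $X^{oa}$. All points of this curve have rank at most $s+1\le r$. Choose on it points $R_n\in X^{oa}$ with $\hh(R_n)\to\infty$, and apply Lemma \ref{lift} to each of them. The heights of the resulting varieties are bounded by \eqref{hlift}.
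\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
(i) We may assume $d\ge1$ and $\hh(P)>0$. For $T\ge1$ consider, on $\mathrm{Hom}(E^N,E)=\End(E)^N$, the hermitian form
\[
q(u)=|u|^2+T\,\hh(u(P))/\hh(P).
\]
Its second term has rank $r$ and trace $T$. By Minkowski's second theorem there are $u_1,\dots,u_N$, independent over $\End(E)$, with $1\le q(u_1)\le\dots\le q(u_N)$ and $\prod q(u_i)\ll T^r$. The integers $\omega_j=\lceil q(u_{r+j})\rceil$ therefore satisfy $\omega_1\cdots\omega_d\ll T^{dr/(N-r)}$.

Let $W\subseteq V$ be irreducible of dimension $d-j+1\ge1$, with $P\in W$. By Lemma \ref{maximal}, some $u\in\{u_1,\dots,u_{r+j}\}$ is non-constant on $W$. Let $f$ be the pull-back under $u$ of the section of $2(0)$ with divisor $(u(P))+(-u(P))$. Then
\[
h(f)\ll\hh(u(P))+1\le\omega_j\bigl(\hh(P)/T+1\bigr).
\]
The class $\omega_jL-2u^*(0)$ is ample. Multiplying a power of $f$ by a section from Lemma \ref{small}, we obtain $F\in H^0(A,mL)$, non-zero on $W$, with $\ord_PF\ge m/\omega_j$ and $h(F)\le m\beta$, where $\beta\ll\hh(P)/T+1$. Now apply Lemma \ref{bezout} and \eqref{cut} $d$ times with $M=L$, and then \eqref{rhoV}. With $D=\deg V$ this gives
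\[
\hh(P)\le\omega_1\cdots\omega_d\,\rho_\beta(V)\ll T^{\frac{dr}{N-r}}\bigl(h(V)+D+D\,\hh(P)/T\bigr).
\]
We conclude by taking for $T$ a large constant times $D^{(N-r)/(N-r-dr)}$.

(ii) Put $n=N-r>r$, and fix an irreducible curve $C\subseteq E^n$ that lies in no translate of a proper abelian subvariety. We use Poincar\'e recurrence on $\mathrm{SL}_n(\R)/\mathrm{SL}_n(\Z)$. It gives arbitrarily large $\tau$ and matrices
\[
g=k_1\,\mathrm{diag}(\tau^{n-r}I_r,\tau^{-r}I_{n-r})\,k_2\in\mathrm{SL}_n(\Z),
\]
with $k_1,k_2$ in a fixed compact subset of $\mathrm{SL}_n(\R)$. Choose a rational matrix $g'$ of rank $r$ with $\|g-g'\|\ll\tau^{-r}$. The degree $D=\deg g(C)$ is given by a positive definite quadratic form in $g$, so $D\asymp\tau^{2(n-r)}$.

Let $R_0\in C$ have sufficiently large height in terms of $\tau$. Heights on a curve are asymptotically proportional to degrees, so $\hh(gR_0)\gg D\,\hh(R_0)$. The point $R=g'R_0$, defined up to torsion, has rank at most $r$, and $\hh(R-gR_0)\ll\tau^{-2r}\hh(R_0)$. Hence $\hh(R)\gg D\,\hh(R_0)$. The curve $X=g(C)+R-gR_0$ contains $R$, all its points are $(n-1)$-transverse, and $\hat\mu(X)+1\ll\tau^{-2r}\hh(R_0)$. Lemma \ref{lift} and \eqref{hlift} give $\hh(P)\gg\tau^{2r}(h(V)+D)$, and $\tau^{2r}\asymp D^{r/(N-2r)}$.
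\end{proof}

\section{Estimates for degrees of curves}\label{secgeo}

This section proves Proposition \ref{geo}. We work over $\C$.

Let $C$ be an irreducible curve in an abelian variety. For a closed set $Y\supseteq C$, let $\dim_CY$ be the largest dimension of a component of $Y$ containing $C$. For an ample class $\Delta$, let $\Bs(\Delta)$ be the intersection of the supports of all effective $\Q$-divisors $\Theta\equiv\Delta$ with $e_C(\Theta)\ge1$; it is the whole abelian variety if there are none. We put
\[
b(\Delta)=\dim_C\Bs(\Delta).
\]
If $\Delta\le\Delta'$ then $\Bs(\Delta')\subseteq\Bs(\Delta)$. So $\omega\mapsto b(\omega\Delta)$ is a non-increasing step function on $\Q_{>0}$, eventually equal to $1$. We extend such functions to real $\omega$, ignoring their finitely many jumps.

\subsection{Two integral inequalities}

\begin{lem}\label{integrals}
Let $C\subseteq A$ be an irreducible curve.
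\begin{enumerate}
\item[(a)] For every ample class $M\le L$,
\[
\int_1^\infty\bigl(b(\omega M)-1\bigr)\frac{d\omega}\omega\le\log\frac{\lambda^{N+1}(M\cdot C)}{M^N}.
\]
\item[(b)] For every irreducible $Y\supseteq C$ and every rational $a>0$,
\[
\int_1^\infty\bigl(\dim_C(Y\cap\Bs(a\omega L))-1\bigr)\frac{d\omega}\omega\ge\log\frac{\deg C}{a^{\dim Y-1}\deg Y}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(a) For $1\le j\le N-1$ let $\omega_j=\inf\{\omega:b(\omega M)\le N-j\}$. The multiplicity of a divisor is at most its degree, so $\omega_j\ge1/\lambda$. The integral is thus $\sum\log^+\omega_j\le\sum\log(\lambda\omega_j)$.

Filter $H^0(A,mM)$ by the order $q$ of vanishing along $C$. For a non-zero section, $q\le m/\omega_1$. The $q$-th graded piece embeds in $H^0(C,mM)\otimes\mathrm{Sym}^q((\Lie A)^\vee)$. At any $x\in C$ we apply Lemma \ref{leading} with $Z_N=C$, $a_N=0$, and
\[
Z_j=\bigcap_{\omega<\omega_j}\Bs(\omega M),\qquad a_j=2m/\omega_j\qquad(2\le j\le N-1).
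\]
These intersections stabilise, so $\dim_xZ_j\ge N-j+1$. The vanishing hypothesis holds because $F_\alpha$ is a section of $2mM$ of order at least $q-|\alpha|$ along $C$.

It follows that the graded piece has rank at most $\prod_{j=2}^{N-1}(2m/\omega_j+1)$ over the function field of $C$. So it injects into that many copies of $H^0(C,mM)$, and
\[
\frac{m^NM^N}{N!}\le\Bigl(\frac m{\omega_1}+1\Bigr)\bigl(m\,(M\cdot C)+1\bigr)\prod_{j=2}^{N-1}\Bigl(\frac{2m}{\omega_j}+1\Bigr).
\]
Letting $m\to\infty$ gives $\prod\omega_j\le2^NN!\,(M\cdot C)/M^N\le\lambda^2(M\cdot C)/M^N$.

(b) For $1\le j<\dim Y$, let $\omega_j$ be the infimum of the $\omega$ with $\dim_C(Y\cap\Bs(a\omega L))\le\dim Y-j$. The integral is $\sum\log^+\omega_j$. Repeated use of Lemma \ref{bezout} with $f=\deg$ gives $\deg C\le\deg Y\prod(a\omega_j)$.
\end{proof}

\subsection{A smooth variety between two base loci}
Put $\nu=6N(8N^2)^{2N}$, so that $\nu\le\lambda^{16}$. The next proof uses the fact that a component of a base locus has generically reduced equations of comparable degree. In projective space results of this type are due to Chardin and Philippon \cite{CP}; we argue with multiplier ideals.

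\begin{lem}\label{smooth}
Let $C$ be an irreducible curve in an abelian variety $A'$ of dimension $g\le2N$, and let $\cL$ be an ample class. There is an irreducible variety $Z$ with $C\subseteq Z\subseteq\Bs(\cL)$ such that:
\begin{enumerate}
\item[(a)] $Z$ contains every component of $\Bs(\nu\cL)$ that contains $C$;
\item[(b)] $Z$ is smooth at a general point of $C$;
\item[(c)] for every linear subspace $U\subseteq\Lie A'$, the dimension of $T_zZ\cap U$ is the same for general $z\in C$ as for general $z\in Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $n\ge3$ with $n\cL$ integral, and let $\cL'$ be the $n$-th power of a line bundle in the class $n\cL$. It has class $[n]^*\cL$, is very ample, and is invariant under translation by $A'[n]$. Put $\tilde C=[n]^{-1}C$ and fix a component $C'$ of $\tilde C$. Let $\mathfrak a_j$ be the ideal generated by the sections of $j\cL'$ vanishing on $\tilde C$, and let $S_j$ be its zero set. These are invariant under $A'[n]$, and $S_j$ decreases with $j$.

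We use the following consequence of Nadel's vanishing theorem \cite[\S9.4]{Laz}. Let $\mathcal J$ be the multiplier ideal of a $\Q$-divisor of class $a\cL'$, or of $\mathfrak a_j^c$ with $a=cj$. Then $\mathcal J$ is generated by sections of $j'\cL'$ whenever $j'>a+g$.

We first claim that
\begin{equation}\label{sandwich}
S_{3g}\subseteq[n]^{-1}\Bs(\cL),\qquad[n]^{-1}\Bs(j\cL)\subseteq S_j .
\end{equation}
If $\Theta\equiv\cL$ and $e_C(\Theta)\ge1$, the multiplier ideal of $g[n]^*\Theta$ vanishes on $\tilde C$ and is trivial outside $[n]^{-1}\Theta$. This gives the first inclusion. If $y\notin S_j$, some section $F$ of $j\cL'$ vanishes on $\tilde C$ and nowhere on $y+A'[n]$. Then $n^{-2g}[n]_*\dv F$ has class $j\cL$, has multiplicity at least $1$ along $C$, and avoids $ny$. This gives the second.

Put $j_i=3g(2g^2)^i$, so that $j_g\le\nu$. The numbers $\dim_{C'}S_{j_i}$ for $0\le i\le g$ lie in $[1,g]$, so two consecutive ones agree. Thus, for some $j=j_i$ with $i<g$, the sets $S_j$ and $S_{2g^2j}$ have a common component $Z'\supseteq C'$. Put $Z=[n]Z'$ and $\tilde Z=[n]^{-1}Z$. By \eqref{sandwich}, $Z\subseteq\Bs(\cL)$. We may assume $Z\ne A'$.

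Let $c\le g$ be the log canonical threshold of $\mathfrak a_j$ at the generic point of $Z'$. At that point the multiplier ideal of $\mathfrak a_j^c$ is the maximal ideal, and by invariance it vanishes on all of $\tilde Z$. Put $j'=gj+g+1$, and let $\mathcal S$ be the space of sections of $j'\cL'$ vanishing on $\tilde Z$. Then $\mathcal S$ generates the ideal of $Z'$ at its generic point.

For $z\in\tilde Z$, let $\mathrm{rk}_U(z)$ be the rank of the pairing $(f,u)\mapsto\partial_uf(z)$ on $\mathcal S\times U$. This function is lower semicontinuous and invariant under $A'[n]$. Let $p$ be its general value on $C'$; then $\mathrm{rk}_U\le p$ on $\tilde C$. For any section $\sigma$ of $\cL'$, the expressions
\[
\sigma\,\partial_uf-j'f\,\partial_u\sigma
\]
are global sections of $(j'+1)\cL'$, equal to $\sigma\,\partial_uf$ on $\tilde Z$. The minors of size $p+1$ of the matrix they form vanish on $\tilde C$. Their degree is at most $g(j'+1)\le2g^2j$, so they vanish on $Z'$. Hence $p$ is also the general value of $\mathrm{rk}_U$ on $Z'$.

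For $U=\Lie A'$ this value is $\codim Z'$. So, near a general point of $C'$, the variety $Z'$ is smooth and its ideal is generated by $\mathcal S$. In particular $\tilde Z=Z'$ and $S_\nu\subseteq S_{j'}\subseteq Z'$ near that point. This proves (b), and (a) follows from \eqref{sandwich}. Finally $\dim(T_zZ'\cap U)=\dim U-\mathrm{rk}_U(z)$ at general points of both $C'$ and $Z'$, which proves (c).
\end{proof}

\subsection{Independence of equations}
Let now $C\subseteq V_\C$ be as in Proposition \ref{geo}. For rational $\delta>0$ put
\[
\xi(\delta)=b(\delta L)-\dim_C\bigl(V\cap\Bs(\nu\delta L)\bigr)\ge0 .
\]
Subtracting the two inequalities of Lemma \ref{integrals}, we get
\begin{equation}\label{xi}
\int_1^\infty\xi(\delta)\frac{d\delta}\delta\le\log(\lambda^N\nu^dD).
\end{equation}
The next lemma says that equations of very small degree on $C$ are independent of the equations of $V$. The construction of $H$ in its proof is a form of the argument of Ax \cite{Ax}.

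\begin{lem}\label{indep}
Let $\Delta$ be an ample class with $d\nu^{2d}\delta^{d-1}D\,(\Delta\cdot C)<\deg C$. Then
\[
b(\nu\Delta+\nu^2\delta L)\le b(\Delta)-s+\xi(\delta).
\]
\end{lem}
\begin{proof}
Let $X$ be the variety given by Lemma \ref{smooth} for $C\subseteq A$ and the class $\delta L$. Let $\Gamma\subseteq A\times A$ be the diagonal copy of $C$. Let $Z$ be the variety given by the same lemma for $\Gamma$ and the class $\cL=p_1^*\Delta+\nu\delta\,p_2^*L$. Pulling back divisors from the two factors shows that $Z\subseteq\Bs(\Delta)\times\Bs(\nu\delta L)$. Hence
\[
\dim p_1(Z)\le b(\Delta),\qquad p_2(Z)\subseteq X .
\]

Let $\pi(y,x)=x-y$. We show that $\pi(Z)$ is an abelian subvariety. By Lemma \ref{smooth}(c) with $U=\ker d\pi$, the map $\pi|_Z$ has constant rank near a general point $z_0\in\Gamma$. So it maps a small neighbourhood of $z_0$ submersively onto a complex manifold $S\ni0$, which is Zariski dense in $\pi(Z)$. Since $\pi(\Gamma)=0$, we have $d\pi(T_zZ)=T_0S$ for all $z\in\Gamma$ near $z_0$. By Lemma \ref{smooth}(c) with $U=d\pi^{-1}(T_0S)$, we get $d\pi(T_zZ)\subseteq T_0S$ at every smooth point of $Z$. Thus $S$ is a germ of the analytic subgroup $\exp(T_0S)$, and its Zariski closure $H=\pi(Z)$ is an abelian subvariety.

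The fibre of $\pi|_Z$ over $0$ has dimension $\dim Z-\dim H$ at $z_0$. Restricting divisors of class $\nu\cL$ to the diagonal and using Lemma \ref{smooth}(a), we find
\begin{equation}\label{diag}
b(\nu\Delta+\nu^2\delta L)\le\dim Z-\dim H .
\end{equation}

Let $Q\in C$ be general. Then $X$ is smooth at $Q$, and by semicontinuity \eqref{transv} holds at $Q$ for this $H$. The fibre $Z_Q=\{x:(Q,x)\in Z\}$ lies in $X\cap(Q+H)$, and $\dim_QZ_Q\ge\dim Z-b(\Delta)$.

Suppose that $Q$ is isolated in $Z_Q\cap V$. Then $\Gamma$ is a component of $(C\times V)\cap Z$, and hence of $(C\times V)\cap\Bs(\nu\cL)$. Applying Lemma \ref{bezout} $d$ times, starting from $C\times V$, we obtain
\[
\deg C=p_2^*L\cdot\Gamma\le p_2^*L\cdot(\nu\cL)^d\cdot(C\times V)=d\nu^d(\nu\delta)^{d-1}D\,(\Delta\cdot C).
\]
This contradicts the hypothesis.

So $\dim_Q(Z_Q\cap V)\ge1$, and \eqref{transv} bounds this dimension by $\dim H-s$. On the other hand, $Z_Q$ and $V\cap X$ meet at a smooth point of $X$. Therefore
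\[
\dim H-s\ge\dim_QZ_Q+\dim_Q(V\cap X)-\dim X\ge\dim Z-b(\Delta)-\xi(\delta).
\]
Together with \eqref{diag} this proves the lemma.
\end{proof}

\subsection{The proof of Proposition \ref{geo}}
Let $t\in(0,1]$ be rational with $M_0\cdot C\le t\deg C$. It suffices to show that $t\ge\eta$. Put $M=M_t$. By \eqref{Mt} we have $M\cdot C\le2t\deg C$ and $M^N=t^r\lambda$. Lemma \ref{integrals}, with $Y=A$ in (b), gives
\begin{equation}\label{budget}
\int_1^\infty\bigl(b(\omega M)-b(2\nu^2\omega L)\bigr)\frac{d\omega}\omega\le\log\bigl(2^N\nu^{2N}\lambda^{N+1}t^{1-r}\bigr),
\end{equation}
and the integrand is non-negative.

Put $\Omega=(4d\nu^{2d}Dt)^{-1}$ and suppose for the moment that $\Omega>1$. For $1\le\omega\le\Omega$ let
\[
\delta(\omega)=\min\bigl(\omega,(\Omega/\omega)^{1/(d-1)}\bigr),
\]
with $\delta(\omega)=\omega$ if $d=1$. Then $1\le\delta(\omega)\le\omega$ and $\omega\,\delta(\omega)^{d-1}\le\Omega$. So Lemma \ref{indep} applies to $\Delta=\omega M$ and to rational values close to $(\omega,\delta(\omega))$. Outside finitely many points of $[1,\Omega]$, it shows that the integrand of \eqref{budget} is at least $s-\xi(\delta(\omega))$.

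As a function of $\log\omega$, the quantity $\log\delta(\omega)$ first has slope $1$ and then, if $d>1$, slope $-1/(d-1)$. Hence \eqref{xi} gives
\[
\int_1^\Omega\xi(\delta(\omega))\frac{d\omega}\omega\le d\log(\lambda^N\nu^dD).
\]
We deduce that
\[
\Omega^s\le2^N\nu^{2N}\lambda^{N+1}t^{1-r}(\lambda^N\nu^dD)^d,
\]
an inequality which is also true if $\Omega\le1$. Since $d+s\le N$, it yields
\[
t^{-(s-r+1)}\le(4d)^s2^N\nu^{2ds+d^2+2N}\lambda^{N(d+1)+1}D^{d+s}\le\lambda^5\,\nu^{2N^2}\lambda^{N^2+1}D^{d+s}.
\]
The last expression is at most $\lambda^{35N^2}D^{d+s}$, so $t\ge\eta$. \qed

\section{Conclusion}\label{secari}

It remains to prove Proposition \ref{ari}. We keep its notation, and $\rho_\beta$ is formed with the class $M$.

\subsection{Successive minima at a point}
Fix a real number $\beta\ge\lambda^2c(A)$. A section $F\in H^0(A,mM)$ is called \emph{small} if $h(F)\le m\beta$. For real $\omega>0$, let $\cB(\omega)$ be the common zero set of all small sections, for all $m$, with $\ord_PF\ge m/\omega$. Put
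\[
\omega_j=\inf\{\omega:\dim_P\cB(\omega)\le N-j\}\qquad(1\le j\le N).
\]
These numbers are finite, because any section vanishing at $P$ becomes small after multiplication by high powers of sections from Lemma \ref{small}. A non-zero section of $mM$ has order at most $\lambda m$ at any point, so $\omega_j\ge1/\lambda$.

We always form the derivatives $F_\alpha$ with a section $G$ such that $G(P)\ne0$ and $h(G)\le m$. By Lemma \ref{deriv}(b), if $m$ is large, $F$ is small and $|\alpha|\le\lambda m$, then $F_\alpha$ is a small section of $2mM$.

\begin{lem}\label{mink}
If $\beta\le\hh_M(P)$, then $\omega_1\cdots\omega_N\,\beta\,M^N\le\lambda^3\hh_M(P)$.
\end{lem}
\begin{proof}
Enlarge $K$ so that $P$ is $K$-rational and so that, for all large $m$, the space $H^0(A,mM)$ has a $K$-basis of joint height at most $m$. Take $G$ from this basis. Let $\Sigma$ be the set of linear combinations of the basis whose coefficients lie in $O_K$ and have all conjugates of modulus at most $e^{m\beta/2}$. Then
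\[
\frac{\log\#\Sigma}{[K:\Q]}=\frac{m^NM^N}{N!}\Bigl(\frac{m\beta}2+O(1)\Bigr).
\]
For large $m$, all elements of $\Sigma-\Sigma$ satisfy common bounds $\|F\|_v\le T_v$ with $\sum n_v\log T_v\le m\beta$. In particular they are small, and the non-zero ones have order at most $m/\omega_1$ at $P$.

For each $q\le m/\omega_1$, apply Lemma \ref{leading} to the elements of $\Sigma-\Sigma$ of order at least $q$ at $P$, with $Z_j=\bigcap_{\omega<\omega_j}\cB(\omega)$ and $a_j=2m/\omega_j$. Their Taylor terms of degree $q$ span a space of dimension at most $\prod_{j\ge2}(2m/\omega_j+1)$. Choose a set $I_q$ of at most that many multi-indices whose coefficients determine the forms in this space. By Lemma \ref{deriv}(a), the map
\[
F\mapsto\bigl(F_\alpha(P)\bigr)_{\alpha\in\bigcup_qI_q}
\]
is injective on $\Sigma$.

Each $F_\alpha(P)$ lies in the fibre of $2mM$ at $P$, an adelically metrised $K$-line of normalised degree $2m\hh_M(P)$. By Lemma \ref{deriv}(b) its norms are bounded by numbers $T'_v$, independent of $F$, with $\sum n_v\log T_v'\le2m\beta$. So it takes at most $\exp([K:\Q]\,4m\hh_M(P)+O(1))$ values. Comparing the two counts as $m\to\infty$, we get
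\[
\frac{\beta M^N}{2\,N!}\le\frac{2^{N-1}}{\omega_1\cdots\omega_N}\,4\hh_M(P).
\]
The lemma follows, since $2^{N+2}N!\le\lambda^3$.
\end{proof}

\begin{lem}\label{persist}
Let $W\ni P$ be irreducible of dimension $k\ge1$.
\begin{enumerate}
\item[(a)] We have $\hh(P)\le\omega_{N-k+1}\cdots\omega_N\,\rho_\beta(W)/e_P(W)$.
\item[(b)] If $W\subseteq\cB(\theta)$ and $\dim_P\cB(\theta/8)\le k$ for some $\theta>0$, then
\[
M^k\cdot W\le2^N\omega_1\cdots\omega_{N-k}M^N,\qquad\rho_\beta(W)\le N2^N\omega_1\cdots\omega_{N-k}\,\beta M^N/t .
\]
\end{enumerate}
\end{lem}
\begin{proof}
If $\omega>\omega_j$, then an irreducible variety of dimension $N-j+1$ through $P$ is not contained in $\cB(\omega)$. So it is cut properly by a small section with $\ord_PF\ge m/\omega$. Part (a) follows from $k$ applications of Lemma \ref{bezout} and \eqref{cut}, with $Y=\{P\}$.

In (b) we have $\omega_j\le\theta/8$ for $j\le N-k$. Let $\omega\le\theta/4$, and let $F\ne0$ be small with $\ord_PF\ge m/\omega$. Replacing $F$ by a power, we may assume that $m$ is large. For $|\alpha|\le m/(2\omega)$, the section $F_\alpha$ of $2mM$ is small and has order at least $m/(2\omega)\ge2m/\theta$ at $P$. So it vanishes on $W$. As $G$ is not identically zero on $W$, Lemma \ref{deriv}(a) shows that $F$ has multiplicity at least $m/(2\omega)$ along $W$.

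We now apply Lemma \ref{bezout} $N-k$ times with $Y=W$, starting from $A$. We do this once with the $M$-degree as $f$, and once with $f=\rho_\beta$. It only remains to note that $\rho_\beta(A)=N\beta\,(L\cdot M^{N-1})\le N\beta M^N/t$.
\end{proof}

\subsection{The proof of Proposition \ref{ari}}
Put
\[
\beta_0=\frac{h(V)}D+\lambda^2c(A),\qquad\Omega_0=\frac{2ND}t,\qquad\Omega_i=\lambda^{10(d+1-i)}\Omega_0\quad(1\le i\le d).
\]
For an irreducible $W\subseteq V$ through $P$ of dimension $k$, define its \emph{weighted height}
\[
\Psi(W)=\Omega_1\cdots\Omega_k\,\frac{\rho_{\beta_0}(W)}{e_P(W)} .
\]
Then $\Psi(\{P\})=\hh(P)$. By \eqref{rhoV} we have $\rho_{\beta_0}(V)\le2ND\beta_0$, so
\[
\Psi(V)\le\lambda^3(\lambda^{10N}D/t)^d\bigl(h(V)+c(A)D\bigr).
\]
It is thus enough to prove $\hh(P)\le\Psi(V)$. For $k\ge1$ we have
\begin{equation}\label{lower}
L\cdot M^{k-1}\cdot W\ge t^{k-1}\deg W\ge t^{k-1}e_P(W).
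\end{equation}
Since $\Omega_i\ge1/t$, it follows that $\Psi(W)\ge1$ for $k\ge1$. Hence the proposition is a consequence of the following claim, which could otherwise be iterated indefinitely, starting from $V$.

\medskip\noindent
\emph{Claim. If $\Psi(W)<\hh(P)$, there is an irreducible $W'\subseteq V$ through $P$ with $\Psi(W')\le\Psi(W)/2$.}
\medskip

The hypothesis forces $k=\dim W\ge1$. We use the previous subsection with
\[
\beta=\frac{\rho_{\beta_0}(W)}{L\cdot M^{k-1}\cdot W}\ge\beta_0 .
\]
By \eqref{lower} we have $\beta\le t\,\Psi(W)<\hh_M(P)$, so Lemma \ref{mink} gives
\begin{equation}\label{mink2}
\omega_1\cdots\omega_N\,\beta M^N\le\lambda^3t\,\hh(P).
\end{equation}
Also $\rho_\beta(W)\le(k+1)\rho_{\beta_0}(W)\le N\rho_{\beta_0}(W)$, so Lemma \ref{persist}(a) gives
\begin{equation}\label{bez2}
\hh(P)\le N\,\omega_{N-k+1}\cdots\omega_N\,\rho_{\beta_0}(W)/e_P(W).
\end{equation}

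Next we check that $\cB(\Omega_0)\subseteq V$. Let $f$ be one of the equations of Lemma \ref{equations}; then $h(f)\le ND\beta_0$. The class $\Omega_0M-(d+1)DL$ is ample. Multiply $f^n$ by a section of $n$ times this class, of height at most $n$. The result is a small section of $n\Omega_0M$ of order at least $n$ at $P$. By Lemma \ref{small} these products have no common zero outside $V$.

For $k\le i\le d$ put $\theta_i=8^{k-i}\Omega_k/(2N)$. Then $\theta_i\ge8\Omega_0$.

Suppose that $W\not\subseteq\cB(\theta_k)$. Then Lemma \ref{bezout} and \eqref{cut} give $W'\subseteq W$ of dimension $k-1$ with
\[
\frac{\rho_{\beta_0}(W')}{e_P(W')}\le\frac{\rho_\beta(W')}{e_P(W')}\le\theta_k\frac{\rho_\beta(W)}{e_P(W)}\le\frac{\Omega_k}2\cdot\frac{\rho_{\beta_0}(W)}{e_P(W)},
\]
and the Claim holds.

Suppose now that $W\subseteq\cB(\theta_k)$. Let $k'\in[k,d]$ be the largest index with $\dim_P\cB(\theta_{k'})\ge k'$, and put $\theta=\theta_{k'}$. Then $\dim_P\cB(\theta/8)\le k'$. This follows from maximality if $k'<d$, and from $\cB(\Omega_0)\subseteq V$ if $k'=d$.

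If $k'=k$, then Lemma \ref{persist}(b) applies to $W$. The hypothesis \eqref{good} gives $\rho_{\beta_0}(W)\le\beta\,(M^k\cdot W)/(\lambda^5t)$. By \eqref{bez2} and \eqref{mink2},
\[
\hh(P)\le\frac{N2^N}{\lambda^5t}\,\omega_1\cdots\omega_N\,\beta M^N\le\frac{N2^N}{\lambda^2}\,\hh(P)<\hh(P),
\]
which is absurd.

So $k'>k$. Let $W'$ be a component of $\cB(\theta)$ through $P$ of dimension $k'$; it lies in $V$. Lemma \ref{persist}(b), \eqref{mink2} and \eqref{bez2} give
\[
\rho_{\beta_0}(W')\le\rho_\beta(W')\le\frac{N2^N\lambda^3\,\hh(P)}{\omega_{N-k'+1}\cdots\omega_N}\le\frac{N^22^N\lambda^3}{\omega_{N-k'+1}\cdots\omega_{N-k}}\cdot\frac{\rho_{\beta_0}(W)}{e_P(W)} .
\]
Each of the $k'-k$ factors in the last denominator is at least $\theta$, because $\dim_P\cB(\theta)\ge k'$. For $i>k$ we have $\Omega_i/\theta\le2N8^N\lambda^{-10}\le\lambda^{-6}$. Therefore
\[
\Psi(W')\le N^22^N\lambda^{-3}\,\Psi(W)\le\Psi(W)/2 .
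\]
This proves the Claim, and with it Proposition \ref{ari}. \qed

\end{document}
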